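# A self-adjusted Monte Carlo dynamics that provably reaches the exact critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the self-adjusted Monte Carlo model of Horváth, Gmitra and Kuscsik, in which running averages of the energy steer the temperature of a 2d Ising ferromagnet. Their simulations indicate convergence to $T_c+b/L$. We replace their specific-heat feedback by the difference between the energies of a wide and a narrow lattice, and prove convergence in polynomial time from every initial state. The error is $O(1/(L\ln L))$ on the square lattice, and below any prescribed inverse power of $L$ on a slightly elongated one. In both cases the spins approach the critical Gibbs measure in total variation, even if only a fraction of the lattice is observed. For the original feedback, started above $T_c$, we prove an $O(1/L)$ error and reduce it to order $\ln L/L^2$ by elongation. We also obtain the limit law of its logarithmic returns, which has no power-law tail.

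## 1. Introduction

A central regulator sees a market through noisy, time-averaged and incomplete data, and can act only on a few global parameters. Horváth, Gmitra and Kuscsik (HGK) [1] modelled this situation by an Ising ferromagnet whose temperature performs a random walk biased by running energy cumulants. They found numerically that the walk settles near $T_c+b/L$, that it tolerates partial information, and that the feedback increments look like returns with a tail exponent near $3.3$.

Self-tuning has been approached in several ways. Invaded cluster and probability-changing cluster algorithms use a percolation test [2]. Schemes with two lattices reduce the finite-size shift by comparing magnetic ratios [3]. The evidence for these schemes is numerical. The rigorous results closest to ours concern static measures in which the control parameter is a function of the configuration. They cover the Curie–Weiss model and percolation [4], and the planar Ising model [5], where Forien proved that the temperature concentrates at $T_c$. We know of no convergence proof for the dynamics of Ref. [1].

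Convergence of the temperature alone does not make the state critical. On the $L\times L$ lattice a shift $b/L$ moves the mean energy by order $\sqrt{\ln L}$ standard deviations, see Eq. (12). The resulting Gibbs state is therefore asymptotically singular with respect to the critical one. Our aim is a feedback that removes this defect and provably works from any initial state.

We borrow a static observation from Wosiek and Yurishchev [6]: the energies per site of periodic Ising strips of different widths coincide exactly at $T_c$. The main difficulty is dynamical. Below $T_c$ the spins need exponential time to equilibrate, so the feedback must have the correct sign out of equilibrium.

The paper is organized as follows. The walk and its convergence properties are stated in Sec. 2. The equilibrium signals are computed in Sec. 3. In Sec. 4 the relaxation of the spins is controlled through bond percolation, and Sec. 5 completes the proofs. The market interpretation is treated in Sec. 6.

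## 2. The self-adjusted random walk with two feedbacks

Let $\Lambda$ be the periodic $L\times M$ lattice, with $L\le M\le L^2$, $N=LM$ and $\rho=M/L$. As in Ref. [1], the spins are $S_x=\sigma_x/2=\pm\frac12$. For $W\subset\Lambda$ put
$$H_W=\sum_{x\in W}\sigma_x(\sigma_{x+e_1}+\sigma_{x+e_2}),\qquad E_W=-H_W/4,$$
and omit the subscript when $W=\Lambda$. The Gibbs measure is $\mu_T\propto e^{-E/T}=e^{KH}$, where $K=1/(4T)$. The critical coupling is $K_c=\frac12\ln(1+\sqrt2)$.

Step $t$ consists of $N$ Metropolis attempts at independent uniformly chosen sites, at temperature $T_t$. It produces the configuration $\sigma_t$. The running averages and the temperature are then updated by
$$\langle h\rangle_t=(1-\eta)\langle h\rangle_{t-1}+\eta\,h(\sigma_t),\qquad T_{t+1}=T_t+\xi_t\Delta\,{\rm sign}(F_t).\tag{1}$$
The initial averages are those of an arbitrary distribution of configurations. The temperature is truncated to any fixed interval $J=[T_-,T_+]$ with $0<T_-<T_c<T_+$. The $\xi_t$ are independent and uniform on $[0,1]$. (The range $[-1,1]$ printed in Ref. [1] would make the sign irrelevant, so we take it as a misprint.)

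The *specific-heat feedback* of HGK is
$$F^C_t=\frac{\kappa_{3,t}}{NT_t^4}-\frac{2\kappa_{2,t}}{NT_t^3},\tag{2}$$
where $\kappa_{2,t}=\langle E^2\rangle_t-\langle E\rangle_t^2$ and $\kappa_{3,t}=\langle E^3\rangle_t-3\langle E\rangle_t\langle E^2\rangle_t+2\langle E\rangle_t^3$.

The *crossing feedback* uses a second periodic lattice, of size $4\times M$ and energy $E'$. It receives $4M$ attempts per step at the same temperature. Of $\Lambda$ we observe only a rectangle $W$ with both sides at least $\phi L$, where $\phi\in(0,1]$ is fixed. We set
$$F^X_t=\frac{\langle E'\rangle_t}{4M}-\frac{\langle E_W\rangle_t}{|W|}.\tag{3}$$
Thus the system is heated when the wide lattice is more ordered than the narrow one. Neither rule contains $T_c$ or a critical exponent.

Throughout,
$$\eta=L^{-a},\qquad \Delta=\eta^2,\qquad t_0=5T_+/\Delta,\tag{4}$$
and $L$ is sufficiently large. Positive constants $c,C$ may change between occurrences. They may depend on $J$, $\phi$ and a stated window constant $B$, but not on $L$, $M$, $t$ or the initial state.

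**Theorem 1 (crossing feedback).** *Fix $k\ge1$ and a sufficiently large $a$. For every initial state and every $t\ge t_0$, with probability at least $1-e^{-L}$,*
$$|T_t-T_c|\le L^{-k}+\frac{Ce^{-c\rho}}{L\ln L}.\tag{5}$$
*Moreover,*
$$\|{\rm Law}(\sigma_t)-\mu_{T_c}\|_{\rm TV}\le L^{-k}+\frac{Ce^{-c\rho}}{\sqrt{\ln L}}.\tag{6}$$

For $\rho\ge\ln^2L$ both errors are $O(L^{-k})$. By (6), every spin event has asymptotically its critical probability.

**Theorem 2 (specific-heat feedback).** *Fix a sufficiently large $a$. Start at a temperature at least $T_c$, with arbitrary spins. With probability at least $1-e^{-L}$, we have $|T_t-T_c|\le C/L$ for all $t_0\le t\le e^L$. If $\rho\ge\ln^2L$, this sharpens to*
$$T_t=T_c-A\frac{\ln L}{L^2}+O(L^{-2}),\qquad A=\frac{\pi^2(2-3\sqrt2K_c)}{336\,\zeta(3)K_c^3}\approx0.037,\tag{7}$$
*and then $\|{\rm Law}(\sigma_t)-\mu_{T_c}\|_{\rm TV}\le C\rho^{1/2}(\ln L)^{3/2}/L$ at these times.*

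The orders $1/L$ and $\ln L/L^2$ of the *equilibrium* peak shift are due to Ferdinand and Fisher [7] and to Onsager [8]. Theorem 2 shows that the dynamics attains them in polynomial time. Table 1 compares the results.

**Table 1.** Accuracy of self-tuned planar Ising models.

| Model | Temperature error | Initial state | Status |
|---|---|---|---|
| HGK [1], $M=L$ | $b/L$ | both phases | numerical |
| Forien [5] | $o(1)$ | static measure | proved |
| $F^C$, $\rho\ge\ln^2L$ | $A\ln L/L^2$ | $T\ge T_c$ | Theorem 2 |
| $F^X$, $M=L$ | $O(1/(L\ln L))$ | arbitrary | Theorem 1 |
| $F^X$, $\rho\ge\ln^2L$ | $O(L^{-k})$, any $k$ | arbitrary | Theorem 1 |

## 3. The finite-size effects of the feedback signals

Write $\varepsilon=K-K_c$, $r=|\varepsilon|+1/L$ and $f=N^{-1}\ln Z$. Primes on functions denote $K$-derivatives, so $\mu_T(H)=Nf'$ and ${\rm Var}(H)=Nf''$.

### 3.1 The spectrum and the finite length

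Put $s=\sinh2K$ and $m=2K+\ln\tanh K$. The function $m$ is increasing. At $K_c$ we have $m=0$, $m'=4$ and $m''=-4\sqrt2$. For $|q|\le\pi$ define $\gamma_q\ge0$ by
$$\cosh\gamma_q=\cosh m+1-\cos q.$$
The function $\gamma_q^2$ is analytic in $(m,q)$, is comparable to $m^2+q^2$, and differs from it only at fourth order. Hence
$$|\partial_m^j\partial_q^i\gamma_q|\le C\gamma_q^{1-i-j},\qquad \partial_m^j\gamma_q=\partial_m^j\sqrt{m^2+q^2}+O(1)\qquad(i\le1,\ j\le3).\tag{8}$$

Kaufman's solution [9] states that $Z=\sum\lambda^M$, where
$$\lambda=(2s)^{L/2}\exp\Big(\tfrac12\sum_q\pm\gamma_q\Big)$$
and the number of minus signs is even. The momentum $q\in(-\pi,\pi]$ runs either over the odd or over the even multiples of $\pi/L$. In the even sector $\gamma_0$ is replaced by the signed value $m$. The largest eigenvalue gives the strip free energy
$$\psi_L=\frac12\ln2s+\frac1{2L}\sum_{\rm odd}\gamma_q=\psi_\infty+\frac1{2\pi L}\int_{-\pi}^{\pi}\ln(1+e^{-L\gamma_q})\,dq.\tag{9}$$
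For the second form, insert $\gamma_q=\frac1{2\pi}\int_{-\pi}^\pi\ln[2(\cosh\gamma_{q'}-\cos q)]\,dq'$ and use $\prod_{\rm odd}2(\cosh\gamma-\cos q)=4\cosh^2(L\gamma/2)$. The even product equals $4\sinh^2(L\gamma/2)$. So the gap between the two sectors, $\delta(m)=\frac12(\sum_{\rm odd}\gamma_q-\sum_{{\rm even},\,q\ne0}\gamma_q-m)$, satisfies
$$\delta(m)=\frac1\pi\int_0^\pi\ln\coth\frac{L\gamma_q}2\,dq,\qquad \delta(-m)=\delta(m)+m\qquad(m\ge0).\tag{10}$$

**Lemma 1.** *For $j=1,2,3$ we have $|\partial_K^j(f-\psi_L)|\le L^{j-2}\Theta/\rho$, where $\Theta\le C\min\{1,\rho e^{-cL|\varepsilon|}\}$. For $\varepsilon\le B/L$ we also have $\Theta\le Ce^{-c\rho}$.*

*Proof.* Write $f=\psi_L+N^{-1}\ln R$ with $R=\sum e^{-M\theta}\ge1$. Each gap $\theta$ is a sum of distinct $\gamma_q$, $q\ne0$, possibly with $\delta(m)$ or $\delta(-m)$ added. The only gaps containing no $\gamma_q$ are $0$ and $\delta(m)$. Eq. (10) gives

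- $\delta\le Ce^{-cLm}/L$ for $m\ge0$;
- $\delta\ge c(|m|+1/L)$ for $\varepsilon\le B/L$.

We claim that $|\partial_m^j\theta|\le CL^j\theta$. For $\gamma_q$ with $|q|\ge\pi/L$ this follows from (8). For $\delta$ with $|m|\ge1/L$ it follows from (8) and (10), because the derivatives of $\ln\coth(u/2)$ are bounded by a multiple of that function for $u\ge1$.

For $|m|\le1/L$, the function $\delta+m/2$ is an alternating sum over momenta. Its $j$th derivative is thus bounded by a multiple of the supremum plus the total variation of $\partial_m^j\gamma_q$ on $[\pi/L,\pi]$. This is $O(L^{j-1})$ by (8) for $j\ge2$. For $j=1$ it is $O(1)$, since $\partial_m\gamma_q=\sinh m/\sinh\gamma_q$ is monotone in $q$ and bounded. As $\delta\ge c/L$, the claim follows.

Consequently $|\partial_K^je^{-M\theta}|\le CL^jye^{-y/2}$, where $y=M\theta$. Summing over the gaps that contain some $\gamma_q$ gives at most
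$$CL^j\Big[\prod_{q\ne0}(1+e^{-M\gamma_q/4})-1\Big]\le CL^je^{-c\rho(1+L|m|)}.$$
Since $R\ge1$, we obtain $|\partial_K^j\ln R|\le L^j\Theta$ with $\Theta=C[M\delta e^{-M\delta/2}+e^{-c\rho(1+L|m|)}]$. The two bounds on $\delta$ finish the proof. ∎

Define
$$S_2=\frac1{2L}\sum_{\rm odd}\frac{q^2}{(m^2+q^2)^{3/2}},\qquad S_3=\frac1{2L}\sum_{\rm odd}\frac{q^2}{(m^2+q^2)^{5/2}}.$$
Comparison with integrals gives $S_2=\frac1{2\pi}\ln\frac1r+O(1)$ and $S_3\asymp r^{-2}$. By (8), the first three $m$-derivatives of $\frac1{2L}\sum_{\rm odd}\gamma_q$ are
$$O(1),\qquad S_2+O(1),\qquad -3mS_3+O(1).\tag{11}$$
Together with Lemma 1 this yields, uniformly on $J$,
$$f''=\frac8\pi\ln\frac1r+O(1),\qquad |f'''|\le CL.\tag{12}$$

### 3.2 The crossing signal

Differentiating (9) gives
$$G:=\psi_L'-\psi_4'=\frac{m'\sinh m}{2\pi}\int_{-\pi}^\pi\Big[\frac1{1+e^{4\gamma_q}}-\frac1{1+e^{L\gamma_q}}\Big]\frac{dq}{\sinh\gamma_q}.$$
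The bracket is nonnegative, and it exceeds a positive constant wherever $\gamma_q\ge1/L$. Therefore
$$G\,{\rm sign}(\varepsilon)\ge c|\varepsilon|\ln(2+1/r).\tag{13}$$
The right side increases with $|\varepsilon|$.

On the narrow lattice the Perron–Frobenius theorem gives $-E'/M$ the mean $\psi_4'+O(e^{-cM})$. By translation invariance and Lemma 1, the equilibrium value of the feedback is then
$$4F^X_{\rm eq}=G+O(\Theta/L)+O(e^{-cM}).\tag{14}$$

### 3.3 The specific-heat signal

The specific heat is $K^2f''$. Hence $F^C_{\rm eq}=-4K^2D$, where $D=(K^2f'')'$. We must exclude spurious zeros of $D$ on all of $J$.

**Lemma 2.** *There is $B$ such that $D\,{\rm sign}(\varepsilon)\le-c$ for $|\varepsilon|\ge B/L$. If $\rho\ge\ln^2L$, then $D\,{\rm sign}(\varepsilon-\varepsilon_*)\le-c$ for $|\varepsilon-\varepsilon_*|\ge C/L^2$, where $\varepsilon_*=4K_c^2A\ln L/L^2$.*

*Proof.* We first treat the infinite lattice. For $K>K_c$, Onsager's energy [8], after a Landen transformation, reads
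$$\psi_\infty'=\coth2K\Big[1+(1-s^{-2})\sum_{j\ge0}c_js^{-4j}\Big],\qquad c_j=16^{-j}\binom{2j}j^2.$$
Put $z=e^{-4K}$, so that $s^{-2}=4z/(1-z)^2$. Put $d_j=c_{j-1}-c_j>0$. Then
$$2-\psi_\infty'=\frac1{1-z^2}\Big[-4z^2+\sum_{j\ge1}d_j\frac{(4z)^{2j}}{(1-z)^{4j-2}}\Big].$$
The term $j=1$ is $12z^2/(1-z)^2$, so all Taylor coefficients are nonnegative. Integration and Kramers–Wannier duality give
$$\psi_\infty=2K+\sum_{j\ge2}g_je^{-4jK}\quad(K>K_c),\qquad \psi_\infty=\ln(2\cosh^2K)+\sum_{j\ge2}g_jv^{2j}\quad(K<K_c),$$
with $v=\tanh K$, $g_j\ge0$ and $g_2=1$.

For $K>K_c$, each $K^2e^{-4jK}$ has negative derivative, since $8K_c>2$. For $K<K_c$, the function $K^2/\cosh^2K$ has positive derivative. For $i\ge4$, the function $(v^i)''$ vanishes at $K=0$, and its $v$-derivative is
$$iv^{i-3}\big[(i-1)(i-2)-2i^2v^2+(i+1)(i+2)v^4\big].$$
This is positive because $(i-1)(i-2)\ge3i^2/8$ and $v^2\le3-2\sqrt2<3/16$. Thus $(K^2\psi_\infty'')'$ has strictly the sign of $-\varepsilon$. By (9) and Lemma 1, $D$ converges to it uniformly on $|\varepsilon|\ge\varepsilon_0$, for every $\varepsilon_0>0$.

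Near $K_c$, Eq. (11) and Lemma 1 give
$$D=-3K^2m'^3mS_3+(3K^2m'm''+2Km'^2)S_2+O(1)+O(L\Theta/\rho).$$
For $B/L\le|\varepsilon|\le\varepsilon_0$ the first term has size $1/|\varepsilon|$. The others are $O(\ln(1/|\varepsilon|)+Le^{-cL|\varepsilon|})$. The first term dominates if $\varepsilon_0$ is small and $B$ is large, which proves the first assertion.

Now let $\rho\ge\ln^2L$ and $|\varepsilon|\le B/L$. The term with $\Theta$ is negligible. The first term has size $L^2|\varepsilon|$, so it dominates unless $|\varepsilon|\le C\ln L/L^2$. In that range $S_3=\frac{7\zeta(3)}{8\pi^3}L^2+O(\ln^2L)$, and hence
$$D=-\frac{672\,\zeta(3)K_c^2}{\pi^3}L^2\varepsilon+\frac{8K_c}\pi(2-3\sqrt2K_c)\ln L+O(1).$$
The two explicit terms cancel at $\varepsilon_*$. ∎

## 4. The relationship to percolation and the relaxation of the spins

In this section the temperature is constant and $\mu=\mu_T$. For $V\subset\Lambda$, let $\mu_V^\chi$ be the Gibbs measure in $V$ with the outside spins frozen to $\chi$. We write $\mu_V$ and ${\rm Var}_V$ for the corresponding conditional expectation and variance.

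### 4.1 The bond representation

Open each satisfied bond with probability $p=1-e^{-2K}$. Under $\mu$ the bonds follow the random-cluster measure $\mathsf P_\Lambda$ with cluster weight 2. Under $\mu_V^\chi$ their law $\mathsf P_V^\chi$ is the wired measure $\mathsf P^1_V$, conditioned on the decreasing event $\mathcal C_\chi$ that no open path joins opposite frozen spins. The free measure is denoted $\mathsf P_V^0$. We use the FKG inequality, the domain Markov property, and monotonicity in $p$ and in the boundary condition [10].

We need one crossing estimate [11, Theorem 1.3]. Consider a rectangle of side $w$ and bounded aspect ratio, with $|p-p_c|\le B/w$. Then the probability of an open crossing is bounded away from 1, uniformly in $w$ and in the boundary condition. By monotonicity this extends to all smaller $p$.

A *band* is a straight strip, a ring around a cylinder, or a square annulus, with bounded ratio of length to width $w$. A path across a band crosses one of a bounded number of such rectangles. The FKG inequality therefore gives, for any wiring of the boundary,
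$$\mathsf P(\text{no open path crosses the band})\ge c\qquad\text{if }\varepsilon\le B/w.\tag{15}$$
For bounded $w$ this is immediate, since we can close all bonds of the band.

### 4.2 The critical window and the paramagnetic phase

The next lemma is the argument of Lubetzky and Sly [12], run with (15) in place of the critical crossing estimate.

**Lemma 3.** *Let $V$ be a product of two intervals, each possibly a full circle, with shorter side $\ell$. If $\varepsilon\le B/\ell$, then for all outside spins and all $h$,*
$${\rm Var}_Vh\le|V|^C\sum_{x\in V}\mu_V({\rm Var}_xh).$$

*Proof.* Boxes of bounded size are trivial. Otherwise, cover the longer factor by two intervals of at most three quarters of its length, with complements as far apart as possible. This gives $V=V_1\cup V_2$. The sets $V\setminus V_1$ and $V\setminus V_2$ are separated by one or two bands of length $\ell$ and width $\lceil\ell/6\rceil$.

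Take two boundary conditions for $V_1$ that differ only on $V\setminus V_1$. By FKG, both bond laws are dominated by $\mathsf P^1_{V_1}$, and this persists when bonds are revealed one at a time. Couple them below a wired sample while exploring the open paths of that sample from $V\setminus V_1$. By (15), with probability at least $c$ the exploration does not reach $V\setminus V_2$. All bonds between the explored and unexplored sites are then closed in all three samples. The unexplored spins have the same conditional law for both boundary conditions, and can be taken equal.

It follows that $\mu_{V_1}\mu_{V_2}$ contracts the oscillation of functions by a factor $1-c$. Both factors are orthogonal projections. On mean-zero functions we thus have $\|\mu_{V_1}\mu_{V_2}\|^2\le1-c$ and $\|\mu_{V_1}+\mu_{V_2}\|\le1+\sqrt{1-c}$. Hence
$${\rm Var}_Vh\le C\mu_V({\rm Var}_{V_1}h+{\rm Var}_{V_2}h).$$
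The hypothesis holds for $V_1$ and $V_2$. Iterating $O(\ln|V|)$ times proves the lemma. ∎

Let $P$ be the kernel of one Metropolis attempt, and put $\mathcal D(h)=\sum_x\mu({\rm Var}_xh)$. With $(\cdot,\cdot)$ the scalar product of $L^2(\mu)$, at every temperature in $J$,
$$(h,(1-P)h)\ge\frac cN\mathcal D(h),\qquad 1+P\ge\frac cN.\tag{16}$$
The first bound holds because each flip has probability at least $c/N$.

The second is an odd-path bound [13]. From any $\sigma$, at most five flips make a given site and its neighbours positive. There the chain stays put with probability at least $c/N$. So $h(\sigma)$ is a combination, with bounded coefficients, of at most six sums $h(\sigma')+h(\sigma'')$ over successive states. The weights $\mu$ along the path are comparable, and each move serves at most $2^5$ starting configurations. The Cauchy–Schwarz inequality and $(h,(1+P)h)=\frac12\sum\mu(\sigma')P(\sigma',\sigma'')[h(\sigma')+h(\sigma'')]^2$ give the bound.

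Since $\min\mu\ge e^{-CN}$, Lemma 3 and (16) imply, from any initial configuration,
$$\|{\rm Law}(\sigma_t)-\mu\|_{\rm TV}\le e^{-L}\qquad\text{for }t\ge L^C.\tag{17}$$
This holds on $\Lambda$ when $\varepsilon\le B/L$, and on the narrow lattice throughout $J$.

### 4.3 The ordered phase

Below the critical window we use only local equilibrium, on the scale $\ell\approx1/\varepsilon$. The frozen surroundings of a box can lower its order by at most $C\varepsilon\sqrt{\ln(1/\varepsilon)}$ per site. The signal (13) is of size $\varepsilon\ln(1/\varepsilon)$, so it survives.

**Lemma 4.** *Let $\varepsilon\ge10/(\phi L)$. From any initial configuration and for every $\tau\ge1$,*
$$\frac1\tau\sum_{t=1}^\tau\frac{\mathbb E\,H_W(\sigma_t)}{|W|}\ge\psi_4'+\frac G2-L^C\tau^{-1/2}.$$

*Proof. (i) Local equilibrium.* We use a quantitative form of Holley's free-energy argument, based on Miclo's entropy inequality [14]. Let $u_i$ be the density with respect to $\mu$ after $i$ attempts, and let ${\rm Ent}\,u=\mu(u\ln u)$. Relative entropy dominates the squared Hellinger distance, so
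$$\begin{aligned}{\rm Ent}\,u_i-{\rm Ent}\,u_{i+1}&=\sum\mu(\sigma)P(\sigma,\sigma')u_i(\sigma)\ln\frac{u_i(\sigma)}{u_{i+1}(\sigma')}\\&\ge\sum\mu(\sigma)P(\sigma,\sigma')\Big[\sqrt{u_i(\sigma)}-\sqrt{u_{i+1}(\sigma')}\Big]^2\\&\ge\big(\sqrt{u_i},(1-P^2)\sqrt{u_i}\big).\end{aligned}$$
In the last line, reversibility is used and $\sqrt{u_{i+1}(\sigma')}$ is replaced by the minimizing constant. Since ${\rm Ent}\,u_0\le CN$, Eq. (16) gives $\sum_i\mathcal D(\sqrt{u_i})\le CN^3$.

Let $Q$ be a box to which Lemma 3 applies, let $|h|\le2$, and put $g=\sqrt{u_i}$. Then
$$|\mu(g^2h)-\mu(g^2\mu_Qh)|=\big|\mu\big([g^2-(\mu_Qg)^2][h-\mu_Qh]\big)\big|\le8\sqrt{\mu({\rm Var}_Qg)}\le L^C\sqrt{\mathcal D(g)}.$$
Averaging over $i=N,2N,\dots,\tau N$ gives
$$\frac1\tau\sum_{t=1}^\tau\mathbb E\,h(\sigma_t)\ge\min_\chi\mu_Q^\chi(h)-L^C\tau^{-1/2}.\tag{18}$$

Partition $W$ into rectangles $V$ with sides between $\ell$ and $2\ell$. By (18), it suffices to find for each $V$ an admissible box $Q$ such that
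$$\mu_Q^\chi(H_V)/|V|\ge\psi_4'+G/2\qquad\text{for all }\chi.\tag{19}$$

*(ii) The range $\varepsilon\le\varepsilon_0$,* with $\varepsilon_0$ a small constant. Take $\ell=\lfloor1/\varepsilon\rfloor\le\phi L/10$. Let $Q_1\subset Q_2\subset Q$ be concentric squares of sides $3\ell$, $5\ell$ and $7\ell$, with the bonds of $H_V$ inside $Q_1$. Lemma 3 and (15) apply at this scale. We claim that for every decreasing event $\mathcal A$ of the bonds of $Q_1$,
$$\mathsf P^\chi_Q(\mathcal A)\le C\,\mathsf P^0_{Q_2}(\mathcal A)\le C^2\,\mathsf P_\Lambda(\mathcal A).\tag{20}$$

For the first inequality, let $\mathcal B$ be the event that no open path joins the outside of $Q$ to $Q_2$. By FKG and (15),
$$\mathsf P^1_Q(\mathcal A\cap\mathcal C_\chi)\le C\,\mathsf P^1_Q(\mathcal A\cap\mathcal C_\chi\cap\mathcal B).$$
Reveal the cluster of the boundary, with the closed bonds around it. This determines $\mathcal C_\chi$ and $\mathcal B$. On $\mathcal B$ the remaining bonds follow a free measure on a graph containing $Q_2$. So $\mathcal A$ has conditional probability at most $\mathsf P^0_{Q_2}(\mathcal A)$. Dividing by $\mathsf P^1_Q(\mathcal C_\chi)$ gives the first inequality.

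For the second, reveal under $\mathsf P_\Lambda$ the sites connected to $\Lambda\setminus Q_2$. With probability at least $c$ they avoid $Q_1$. The remaining bonds then follow a free measure on a subgraph of $Q_2$ containing $Q_1$. So $\mathcal A$ has conditional probability at least $\mathsf P^0_{Q_2}(\mathcal A)$. This proves (20).

Let $X$ count the open bonds among the $2|V|$ bonds of $H_V$. Given the spins these bonds are independent, and $X$ has conditional mean $p|V|+pH_V/2$. Let $\bar X$ be its mean under $\mathsf P_\Lambda$. The events $\{\bar X-X>y\}$ are decreasing. Integrating (20) over $y>0$ gives
$$\bar X-\mathsf E^\chi_QX\le C\,\mathsf E_\Lambda(\bar X-X)_+\le C\sqrt{{\rm Var}_\Lambda X}.$$
By the second Griffiths inequality, ${\rm Var}(H_V)\le{\rm Cov}(H_V,H)=|V|f''$. Hence ${\rm Var}_\Lambda X\le C|V|\ln(1/\varepsilon)$ by (12). With Lemma 1 we obtain
$$\frac{\mu^\chi_Q(H_V)}{|V|}\ge f'-C\varepsilon\sqrt{\ln(1/\varepsilon)}\ge\psi_4'+G-\frac CL-C\varepsilon\sqrt{\ln(1/\varepsilon)}.$$
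By (13), $G\ge c\varepsilon\ln(1/\varepsilon)$, and also $\varepsilon\ge1/L$. Thus (19) holds once $\varepsilon_0$ is small.

*(iii) The range $\varepsilon\ge\varepsilon_0$.* Here $G\ge c$, and $\psi_L'\to\psi_\infty'$ uniformly. Take $Q=V$ and a large constant $\ell$. The logarithm of the partition function of $V$ is $|V|\psi_\infty+O(\ell)$, uniformly in $\chi$ and $K$. It is convex in $K$, and $\psi'_\infty$ is continuous. Therefore $\mu_V^\chi(H_V)/|V|\to\psi_\infty'$ uniformly as $\ell\to\infty$, which gives (19). ∎

## 5. The convergence of the walk

### 5.1 The filter

Put $\tau=\lceil\eta^{-1/4}\rceil$ and $n=\tau\lceil\eta^{-5/4}\rceil$. Over $n$ steps the temperature moves by at most $n\Delta\le C\eta^{1/2}$.

**Lemma 5.** *Condition on the history before step $t-n+1$, and let $T=T_{t-n+1}$. Let $|h|\le2$. Suppose that at the constant temperature $T$, from any configuration, the expected average of $h$ over $\tau$ steps is at least $u$, where $|u|\le3$. Then, for large $a$,*
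$$\Pr\big(\langle h\rangle_t<u-\eta^{1/8}\big)\le\exp(-c\eta^{-1/2}).$$

*Proof.* Divide the last $n$ steps into blocks of length $\tau$, with block averages $\bar h_i$. The acceptance probabilities are Lipschitz in $T$. So each block can be coupled to the chain at temperature $T$, with failure probability at most $CN\tau n\Delta\le CN\eta^{1/4}$. Given its past, $\bar h_i$ therefore has mean at least $u-CN\eta^{1/4}$.

Let $w_i$ be the total filter weight of block $i$. Then $\sum w_i=1-(1-\eta)^n$ and $\sum w_i^2\le\eta\tau$, and
$$\langle h\rangle_t=\sum_iw_i\bar h_i+O(\eta\tau)+O\big((1-\eta)^n\big).$$
For large $a$ these errors total less than $\eta^{1/8}/2$. By Azuma's inequality, the centred sum falls below $-\eta^{1/8}/2$ with probability at most $\exp(-c\eta^{1/4}/(\eta\tau))$. ∎

We also need a simple property of Eq. (1). Suppose that during some period $F_t>0$ whenever $T_{t-n+1}\le T^{(1)}$, and $F_t<0$ whenever $T_{t-n+1}\ge T^{(2)}$, where $T^{(1)}<T^{(2)}$. Consider
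$$I=[T^{(1)}-(n+1)\Delta,\ T^{(2)}+(n+1)\Delta].$$
During that period the walk cannot leave $I$, and outside $I$ it moves toward $I$. It enters $I$ before $\Delta\sum\xi_t$ exceeds $T_+$. By Hoeffding's inequality this takes at most $4T_+/\Delta$ steps, except with probability $e^{-c/\Delta}$.

### 5.2 The crossing feedback

Take $B=10/\phi$ and
$$\varepsilon_L=L^{-k-2}+\frac{C_1e^{-c\rho}}{L\ln L},$$
where $c$ is the constant of Lemma 1 and $C_1$ is large. Let $\varepsilon$ refer to the temperature $T_{t-n+1}$. We apply Lemma 5 to $\pm H_W/|W|$ and $\pm E'/M$. There are two cases.

1. Suppose $\varepsilon\le B/L$ and $|\varepsilon|\ge\varepsilon_L$. By (13), $|G|\ge c\varepsilon_L\ln L$, which is at least twice the error in (14). By (17), block averages on both lattices are within $L^C/\tau+Ce^{-L}$ of equilibrium.
2. Suppose $\varepsilon\ge B/L$. Then $G\ge c/L$. We use Lemma 4 on the wide lattice and (17) on the narrow one.

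In both cases the margin is at least $cL^{-k-2}$, while the remaining errors are $O(L^C\eta^{1/8}+e^{-L})$. For large $a$, we conclude that $F^X_t$ has the sign of $\varepsilon$, except with probability $C\exp(-c\eta^{-1/2})$.

Take a union bound over the last $4T_+/\Delta$ steps. The property above then gives $|T_t-T_c|\le C\varepsilon_L+(n+1)\Delta$ with probability at least $1-e^{-L}$, for every $t\ge t_0-\tau$. This proves (5).

For (6), condition on the temperature $T$ at the start of the last $\tau$ steps. These steps can be coupled to the chain at constant $T$, with failure probability at most $CN\tau^2\Delta$. By (17), the law of $\sigma_t$ is within $CN\tau^2\Delta+e^{-L}$ of $\mu_T$. Finally, $\partial_K\mu(\sigma)=[H(\sigma)-\mu(H)]\mu(\sigma)$. So (12) gives
$$\|\mu_T-\mu_{T_c}\|_{\rm TV}\le|\varepsilon|\sup_K\sqrt{Nf''}\le C|\varepsilon|L\sqrt{\rho\ln L}.\tag{21}$$
Inserting the temperature bound, and decreasing $c$ to absorb $\sqrt\rho$, proves (6) and Theorem 1. ∎

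### 5.3 The specific-heat feedback

Take $B$ from Lemma 2, and use (17) in the range $\varepsilon\le2B/L$. Apply Lemma 5 to $\pm(E/N)^j$ for $j=1,2,3$. Whenever $T_{t-n+1}$ lies in that range,
$$F_t^C=F^C_{\rm eq}(T_{t-n+1})+O(N^2\eta^{1/8}),$$
except with probability $C\exp(-c\eta^{-1/2})$. For large $a$, a union bound excludes all such exceptions up to time $e^L$.

By Lemma 2, $F^C_t$ then points toward the window $|\varepsilon|\le B/L$. If $\rho\ge\ln^2L$, it points toward $|\varepsilon-\varepsilon_*|\le C/L^2$.

The walk starts at $\varepsilon\le0$ and moves by at most $n\Delta$ during its first $n$ steps. By induction it never passes the cold end of the corresponding interval $I$. It therefore stays in the range $\varepsilon\le2B/L$, enters $I$ before time $t_0-\tau$, and remains there. Since $T=T_c-\varepsilon/(4K_c^2)+O(\varepsilon^2)$, this proves both temperature bounds. The total variation bound follows from (21) as before, which completes Theorem 2. ∎

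## 6. The relationship to financial market models

HGK interpret $F^C_{t+1}-F^C_t$ as a logarithmic return. In the regime (4) its law can be found exactly.

**Theorem 3.** *Under the assumptions of Theorem 2, let $t_0\le t\le e^L-1$ and $\Sigma^2=N\ln L/(2\pi)$. As $L\to\infty$,*
$$\frac{NT_c^4}{\eta\Sigma^3}\big(F^C_{t+1}-F^C_t\big)\ \Longrightarrow\ Y^3-3Y,$$
*where $Y$ is a standard Gaussian variable.*

*Proof.* Put $x=E(\sigma_{t+1})-\langle E\rangle_t$. The filter (1) gives the exact recursions
$$\kappa_{2,t+1}=(1-\eta)(\kappa_{2,t}+\eta x^2),$$
$$\kappa_{3,t+1}=(1-\eta)\big[\kappa_{3,t}+\eta(1-2\eta)x^3-3\eta\kappa_{2,t}x\big].$$
Since $|E|\le N$ and $\Delta=\eta^2$, it follows that
$$F^C_{t+1}-F^C_t=\frac\eta{NT_t^4}\big[x^3-3\kappa_{2,t}x-\kappa_{3,t}-2T_t(x^2-\kappa_{2,t})\big]+O(\eta^2N^2).$$

Let $T$ be the temperature at the start of the $\tau$ steps ending at $t+1$. By Sec. 5, with probability tending to one, $|T-T_c|\le C/L$ and the conditional law of $\sigma_{t+1}$ is within $o(1)$ of $\mu_T$. The $j$th moment of $E$ under $\mu_T$ is $CN^{j+1}$-Lipschitz in $T$. So Lemma 5 also shows that the first three running cumulants are within $o(1)$ of those of $\mu_T$.

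By (12), the variance of $E$ is $Nf''/16=\Sigma^2(1+o(1))$. Its third cumulant is $O(NL)=o(\Sigma^3)$, uniformly on $J$. Taylor expansion of $\ln Z$ shows that the logarithmic moment generating function of $(E-\mu_T(E))/\Sigma$ tends to that of $Y$. Thus $x/\Sigma\Rightarrow Y$, while $\kappa_{2,t}/\Sigma^2\to1$ and $\kappa_{3,t}/\Sigma^3\to0$ in probability. All the other terms vanish after rescaling. ∎

Two consequences can be compared with Ref. [1].

1. The limit density at $u$ is the sum of $e^{-y^2/2}/(3\sqrt{2\pi}\,|y^2-1|)$ over the real roots of $y^3-3y=u$. It has inverse-square-root peaks at $u=\pm2$, with a bowl between them.
2. The tail satisfies $\ln\Pr(|Y^3-3Y|>u)\sim-\frac12u^{2/3}$. Its log-log slope is about $-2.5$ at $u=18$ and tends to $-\infty$. The limit law therefore has no tail exponent.

HGK report a bowl-shaped anomaly at small returns and a cumulative slope $-2.3$. Theorem 3 suggests that the cubic form of the feedback produces the bowl, and that the slope is an effective one. This comparison is only a suggestion, since their run with $L=90$ and $\eta=0.01$ is not covered by our asymptotic regime.

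## 7. Conclusion

We have proved that single-spin-flip dynamics, regulated only by running averages of the energy, can reach the critical state of the 2d Ising ferromagnet in polynomial time from any initial condition. With the crossing feedback, the shift $b/L$ is replaced by an error below any prescribed inverse power of the size, on a lattice longer by only a factor $\ln^2L$. The guarantee is unchanged when only a fixed fraction of the width is observed. For the original feedback we have established convergence, a sharper accuracy on elongated lattices, and the exact limit law of the returns.

Three limitations remain. The exponent $a$ is finite but has not been computed. The exact cancellation in the crossing signal rests on self-duality, and we do not claim it for other models. Finally, polynomial-time convergence of the specific-heat feedback from a cold start is left open, because Lemma 4 controls only the mean energy.
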